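\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}

\title{Linear Time for the Maximum Overlap of $k$ Convex Polygons,\\ but Not of Two Convex Polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Hair (2025) showed that a translation maximizing the overlap of two convex polygons can be found in linear expected time. We strengthen this theorem in the plane and show that it fails in space. For any constant number $k$ of convex polygons, the largest having $n$ vertices and the others $m$ in total, we find optimal translations deterministically in $O(m\log^{2k-1}(2+n/m))$ time. This is always $O(n+m)$, and it is sublinear when $m=o(n)$. For two convex polyhedra of total size $N$, we prove that every real RAM algorithm using $+,-,\times,\div$ and comparisons needs $\Omega(N\log\log N)$ time, even if it is randomized and is given both face lattices.
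\end{abstract}

\section{Introduction}

A basic way to compare convex shapes is to slide them over each other until they overlap as much as possible. We study two versions of this task:

\begin{problem}\label{prob:plane}
Given a constant number $k\ge2$ of convex polygons $P_1,\ldots,P_k$, find vectors $t_2,\ldots,t_k\in\R^2$ maximizing the area of $P_1\cap(P_2+t_2)\cap\cdots\cap(P_k+t_k)$.
\end{problem}

\begin{problem}\label{prob:space}
Given convex polyhedra $P,Q\subset\R^3$, find $t\in\R^3$ maximizing the volume of $(P+t)\cap Q$.
\end{problem}

\paragraph{Background.}
Let $N$ be the input size. De Berg et al.~\cite{BCDKT} solved the case of two polygons in $O(N\log N)$ time, and Chan and Hair~\cite{CH} reduced this to $O(N)$ expected time. For polygons of sizes $n\ge m$, there is also an $O(n+m^2\log^3n)$ bound by Kim, Choi, and Ahn (see~\cite{CH}). Zhu and Kweon obtained $O(N\log^3N)$ time for three polygons~\cite{ZK}, and later $O(N\log^{2k-3}N)$ time for $k$ polygons~\cite{KZ}. For Problem~\ref{prob:space}, Ahn, Cheng, and Reinbacher~\cite{ACR} gave an $O(N\log^{3.5}N)$-time algorithm that perturbs the input, and Chan and Hair observed that parametric search gives an exact answer in $O(N\operatorname{polylog}N)$ time.

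\paragraph{How Far Does Linear Time Go?}
In both problems, the objective can be evaluated in linear time, and a suitable root of it is concave. One might therefore expect linear time for both. This turns out to be right in the plane and wrong in space.

\paragraph{Our Results.}
\begin{enumerate}
\item Problem~\ref{prob:plane} has a \emph{deterministic} $O(m\log^{2k-1}(2+n/m))$-time algorithm, where the largest polygon has $n$ vertices and the others have $m$ in total (Theorem~\ref{thm:upper}). The bound is $O(N)$ for every constant $k$. For two polygons it is $O(m\log^3(2+n/m))$, which beats the bound of~\cite{CH} whenever $m=o(n)$.
\item Problem~\ref{prob:space} requires $\Omega(N\log\log N)$ time in the real RAM with $+,-,\times,\div$ and comparisons, even with randomization and bounded error (Theorem~\ref{thm:lower}). The bound is unconditional, and the algorithm may be given the face lattices of $P$ and $Q$.
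\end{enumerate}

\paragraph{Techniques in the Plane.}
From Chan and Hair we take the plan of grouping edges by slope and making the point oracle cheaper as a Megiddo-style search~\cite{Meg} proceeds. Oracles that speed up during parametric search also appear in work on graph problems~\cite{FZ,FB}. Chan and Hair sum the areas contributed by pairs of blocks. With more polygons, a crossing of two boundaries can be hidden by an edge of unrelated slope, so we use the envelope tree of Overmars and van Leeuwen~\cite{OvL} instead. Its comparisons are affine in the translations and are listed explicitly, so no sampling is needed. Recursive calls return linear inequalities, in the spirit of Cohen and Megiddo~\cite{CM}. As a result we never compute an area, and can leave most of a large polygon unread.

\paragraph{What Changes in Space?}
A line crosses two edges of a convex polygon, but a plane can cross $n$ edges of a convex polyhedron. The derivative of the volume is then a sum of $n$ fractions whose poles depend on the plane. We arrange the facets of $Q$ in nested clusters of depth $L=\Theta(\log N/\log\log N)$, so that the optimum singles out one facet. An algorithm with running time $T$ must contain tests that split $L$ sibling clusters and together cost only $O(T)$. From the poles of these tests we extract a polynomial vanishing on a grid of $nL$ hyperplanes, and Ben-Or's theorem~\cite{BO} gives $T=\Omega(n\log L)$. The use of separated scales, leading terms, and limits of cheap polynomials follows Grigoriev et al.~\cite{GKMS,GK}.

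\paragraph{Remarks.}
The sublinear bound is for finding the translations; the area can then be computed in $O(N)$ time. We do not claim that the exponent $2k-1$ is best possible, and we do not match the lower bound in three dimensions. The hard instances use numbers of very different magnitudes, so they say nothing about inputs of bounded precision.

\section{Preliminaries}

\paragraph{The Model.}
As in~\cite{KZ}, real numbers can be added, subtracted, multiplied, divided, and compared in unit time. They influence indices and control flow only through comparisons. A randomized algorithm makes random choices from finite sets. A polygon has nonempty interior and is given as an array of its extreme points in counterclockwise order. A polyhedron is given by its face lattice, vertex coordinates, and facet equations.

The optimum of Problem~\ref{prob:space} may be irrational. We accept any output that lets us compare its first coordinate with a given number in $O(1)$ time, such as a constant-size algebraic description. Such descriptions also simulate the extraction of roots of constant-degree polynomials, provided each number depends on $O(1)$ extractions. Our lower bound thus covers these algorithms too. It does not cover unrestricted root extraction or the floor function.

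\paragraph{The Objective Function.}
Until Section~\ref{sec:instances} we consider Problem~\ref{prob:plane}. Let $P_1$ be the largest polygon, and put $d:=2k-2$ and $\lambda:=\log_2(2+n/m)$. For $t=(t_2,\ldots,t_k)\in\R^d$, let $K(t)$ be the intersection and $f(t)$ its area. The function $f$ is continuous. Fix a maximizer $t^*$; clearly $f(t^*)>0$.

We may assume that no edge is vertical. Indeed, the edge directions modulo $\pi$ form $O(1)$ sorted arrays, so we can find an unused direction by binary search and change coordinates whenever a vertex is read. Binary search also gives the upper and lower chains and the bounding boxes of the polygons, and hence an open box in $\R^d$ containing $t^*$. All this takes $O(\log n)=O(m\lambda)$ time.

After translation, an edge $e$ lies on a line $y=a_ex+b_e(t)$, where $b_e$ is affine. For edges of $P_1$, $b_e$ is constant. Let $U(x)$ be the minimum of the lines of all upper edges and $V(x)$ the maximum of the lines of all lower edges. Then $K(t)=\{(x,y):V(x)\le y\le U(x)\}$. The function $U-V$ is concave and tends to $-\infty$ in both directions.

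\begin{lemma}\label{lem:gradient}
Suppose $f(t)>0$. Divide the upper and lower boundaries of $K(t)$ into segments, and assign each to an upper or lower edge $e$, respectively, whose line contains it. Let $w_e$ be the total horizontal width assigned to $e$, and let
\[\gamma:=\sum_{e\text{ upper}}w_e\nabla b_e-\sum_{e\text{ lower}}w_e\nabla b_e.\]
Then for every $t'$ with $f(t')>0$,
\begin{equation}\label{eq:grad}
\langle\gamma,t'-t\rangle\ \ge\ 2\sqrt{f(t)}\left(\sqrt{f(t')}-\sqrt{f(t)}\right).
\end{equation}
\end{lemma}

\begin{proof}
Twice the mixed area of $K(t)$ and $K(t')$ is the sum, over the edges of $K(t)$, of the length of the edge times the support function of $K(t')$ at its outer unit normal. This is at most
\[\sum_{e\text{ upper}}w_eb_e(t')-\sum_{e\text{ lower}}w_eb_e(t')=2f(t)+\langle\gamma,t'-t\rangle.\]
By Minkowski's inequality~\cite{Sch}, the mixed area is at least $\sqrt{f(t)f(t')}$.
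\end{proof}

\paragraph{Certificates.}
A \emph{certificate} is an affine function $c$ on $\R^d$ together with a \emph{witness} $p\in\R^d$, such that $c(t^*)\ge0$, and $p$ is optimal if $c(t^*)=0$. Any $c$ with $c(t^*)>0$ is a certificate with an arbitrary witness. In particular, the box around $t^*$ gives $2d$ certificates. By~\eqref{eq:grad}, the function $\langle\gamma,\cdot-t\rangle$ is a certificate with witness $t$. A convex combination of certificates is again a certificate, with the witness of any term of positive weight.

\paragraph{Affine Computations and Cuttings.}
A computation is \emph{affine} if numbers that depend on $t$ are only added, compared, and multiplied by numbers that do not depend on $t$. We can run it numerically at one point. We can also run it symbolically over a region, storing affine functions of $t$, as long as each comparison has a known constant outcome on that region. To arrange this we use the following result of Chazelle~\cite{Cha}.

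\begin{lemma}\label{lem:cutting}
Given a multiset of $s$ hyperplanes in a space of constant dimension, we can find in deterministic $O(s)$ time a cover of the space by $O(1)$ possibly unbounded simplices, the interior of each meeting at most $s/2$ of the hyperplanes.
\end{lemma}

\section{Blocking Scheme}

We partition the upper lines into $O(m)$ \emph{blocks} with disjoint slope ranges. A \emph{moving block} consists of all upper lines of one slope that occurs on an upper chain of $P_2,\ldots,P_k$; it has at most $k$ lines. A \emph{static block} consists of at most $\lceil n/m\rceil$ consecutive upper lines of $P_1$, and is stored as an index range. To find the blocks, cut the upper chain of $P_1$ into at most $m$ pieces of this size, and merge their extreme slopes with the slopes of the other polygons. Then locate each of the latter in its piece by binary search, and split the piece there. The time is $O(m\lambda)$.

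Build a balanced binary tree on the blocks, in order of decreasing slope. Do the same for the lower lines after reflecting them in the $x$-axis, and join the two trees under a new root. Let $h$ be the height of the result and $M:=2^h=O(m)$. There are at most $M/2^i$ nodes of height $i$.

\paragraph{Records.}
Fix $t$. For a node $v$ other than the root, let $E_v$ be the minimum of the lines in its subtree. Thus the children of the root represent $U$ and $-V$. Let $I_v:\R\to\R^d$ be an antiderivative, with respect to $x$, of the vector $\pm\nabla b_e$ of the line that forms $E_v$ at $x$; the sign is negative for reflected lines. We represent these functions by giving each node a \emph{record} of constant size.
\begin{enumerate}
\item A static block needs no data. The breakpoints of $E_v$ come from vertices of $P_1$, and $I_v=0$.
\item A moving block records a lowest line $e$, and $I_v(x)=\pm x\nabla b_e$.
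\item Let $v$ be a non-root node with left child $u$ and right child $w$. Choose $\mu_v$ strictly between their slope ranges. Then $E_u-\mu_vx$ increases and $E_w-\mu_vx$ decreases, so they meet at a unique $\xi_v$. The record consists of $\mu_v$, $\xi_v$, $E_v(\xi_v)$, and $\kappa_v:=I_u(\xi_v)-I_w(\xi_v)$. We have $(E_v,I_v)=(E_u,I_u)$ to the left of $\xi_v$, and $(E_v,I_v)=(E_w,I_w+\kappa_v)$ to the right.
\item If $f(t)>0$, the root records a vector $\gamma$ as in Lemma~\ref{lem:gradient}. Otherwise it records an affine function $c$ with $c(t)\le0<c(t^*)$.
\end{enumerate}

\begin{definition}[$(j,F)$-Block Structure]
For an integer $j\ge0$ and a flat $F\subseteq\R^d$, a \emph{$(j,F)$-block structure} consists of:
\begin{enumerate}
\item A list $\cC$ of certificates, including those of the box. It defines the bounded convex region $\cR:=\{t\in F:c(t)>0\text{ for all }c\in\cC\}$.
\item A set of \emph{finished} nodes, closed under taking descendants. Their records are stored symbolically and are valid at every $t\in\cR$.
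\item For each height, a list of the unfinished nodes of that height, of length at most $(j+1)M/2^j$.
\end{enumerate}
\end{definition}

A $(j,F)$-block structure is also a $(j,H)$-block structure for every flat $H\subseteq F$.

\paragraph{Sketch of the Algorithm.}
We start with $j=0$, $F=\R^d$, and no finished nodes. Recursive calls on hyperplanes supply certificates that shrink $\cR$, which lets us finish nodes and increase $j$. A point query only has to process unfinished nodes, so its cost falls geometrically with $j$.

\section{Using Records for Point Queries}

The recursion solves the following problem.

\begin{problem}[\textsc{Exclude}]
Given a $(j,F)$-block structure with $j\le h$, find a certificate $c$ with $c\le0$ on all of $F$.
\end{problem}

For $F=\R^d$, such a certificate has $c(t^*)=0$, so its witness solves Problem~\ref{prob:plane}. Let $T_r(j)$ be the time our algorithm takes when $\dim F=r$, and let $\ell$ bound the length of $\cC$ throughout.

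\paragraph{Searching the Envelopes.}
Suppose all records in the subtree of a non-root node $v$ of height $i$ are known. By walking down the tree, and then searching an array if we reach a static block, we can evaluate $E_v$ or $I_v$ in $O(i+\lambda)$ time.

The same walk supports a binary search along the graph of $E_v$. We keep the current interval of $x$, and skip a node $w$ if $\xi_w$ is not in its interior. Otherwise we probe the point $(\xi_w,E_w(\xi_w))$ and keep the arc on one side of it. The walk also supports a binary search along the \emph{slope curve} of $E_v$, the staircase of all $(x,\mu)$ such that $E_v$ has a supporting line of slope $\mu$ at $x$. Here the probes are $(\xi_w,\mu_w)$. Either search takes $O(i+\lambda)$ time in total and ends with $O(1)$ straight pieces.

\begin{lemma}\label{lem:cross}
Let $\Gamma$ be a nondecreasing and $\Gamma'$ a nonincreasing polygonal curve, with vertical edges allowed. If they meet, and each supports such a binary search in time $D$, then a common point can be found in $O(D)$ time.
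\end{lemma}

\begin{proof}
Run both searches, maintaining closed arcs that have a common point $z$. Let $p\in\Gamma$ and $q\in\Gamma'$ be the current probes, and suppose $p\le q$ in both coordinates. If $z$ precedes $p$ on $\Gamma$, then $z\le p\le q$. Since $\Gamma'$ is nonincreasing, its part between $z$ and $q$ is then an axis-parallel segment through $p$, so $p$ is also a common point. Hence we can always discard the part of $\Gamma$ before $p$. The other three relative positions reduce to this one by reflections in the axes, which may exchange the two curves. Each step thus advances one search. When one search ends, intersect each of its $O(1)$ straight pieces with the other curve by ordinary binary search.
\end{proof}

\begin{lemma}\label{lem:record}
Given the records of its proper descendants, the record of a node of height $i$ can be found by an affine computation in $O(i+\lambda)$ time.
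\end{lemma}

\begin{proof}
A leaf takes $O(1)$ time. At an internal non-root node, apply Lemma~\ref{lem:cross} to $E_u-\mu_vx$ and $E_w-\mu_vx$, and then evaluate $I_u$ and $I_w$ at $\xi_v$.

At the root, apply Lemma~\ref{lem:cross} to the slope curves of $V$ and $U$. They meet because $U-V$ has a maximum, and any common point $(x_0,\mu)$ gives a maximizer $x_0$.

Suppose $U(x_0)>V(x_0)$, so that $f(t)>0$. On either side of $x_0$, the functions $U-\mu x$ and $V-\mu x$ are monotone in opposite senses. Two more applications of the lemma give the zeros $x^-<x^+$ of $U-V$. The vector $\gamma$ is the sum of $I_v(x^+)-I_v(x^-)$ over the two children $v$ of the root.

Suppose instead that $U(x_0)\le V(x_0)$. Subtract the line forming $V$ from the line forming $U$, once just to the left of $x_0$ and once just to the right. The first difference has slope at least $0$ and the second has slope at most $0$. So some convex combination of them is independent of $x$, and is an affine function $c$ of the translation. At every translation, $c$ is an upper bound on $\max(U-V)$, and at $t$ it equals this maximum. Therefore $c(t)\le0<c(t^*)$. Note that $c$ depends only on which lines were selected.

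All lines and segments involved have directions independent of $t$, so these computations are affine.
\end{proof}

\begin{lemma}[Point Oracle]\label{lem:point}
$T_0(j)=O(\lambda(j+1)^3M/2^j+\ell)$.
\end{lemma}

\begin{proof}
Let $F=\{t\}$. If some $c\in\cC$ has $c(t)\le0$, return it. Otherwise the stored records are valid at $t$. Compute the missing ones numerically from the bottom up, evaluating stored ones only when they are read. Return $c$ or $\langle\gamma,\cdot-t\rangle$, according to the record of the root. Up to a constant factor, the missing records cost
\[\sum_{i\le j}\frac{(j+1)M}{2^j}(i+\lambda)+\sum_{i>j}\frac{M}{2^i}(i+\lambda)=O\left(\frac{\lambda(j+1)^3M}{2^j}\right).\qedhere\]
\end{proof}

\section{The Planar Algorithm}

Now let $r=\dim F\ge1$. It suffices to add certificates until $\cR$ is empty:

\begin{lemma}\label{lem:empty}
In $O(\ell)$ time we can find a point of $\cR$ or determine that $\cR=\emptyset$. In the latter case we can solve \textsc{Exclude} in $O(\ell^{r+1})$ time.
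\end{lemma}

\begin{proof}
Maximize $z$ subject to $t\in F$ and $z\le c(t)$ for all $c\in\cC$. This linear program is bounded because of the box, and takes $O(\ell)$ time in constant dimension~\cite{Meg}. Its value is positive exactly when $\cR\ne\emptyset$. By duality, some convex combination of at most $r+1$ members of $\cC$ equals that value everywhere on $F$. We find it by trying all such subsets.
\end{proof}

\paragraph{Resolving Comparisons.}
Suppose $s$ symbolic computations are each waiting for the sign of an affine function. A \emph{round} proceeds as follows. Functions that are constant on $F$ are answered directly. For the others, apply Lemma~\ref{lem:cutting} in $F$ to their zero sets. For each of the $O(1)$ hyperplanes $H\subset F$ spanned by facets of the simplices, solve \textsc{Exclude} on $H$, undo the changes that the call made to the structure, and add the returned certificate to $\cC$. Undoing costs no more than the call itself.

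The region $\cR$ now misses every such $H$. If it is empty, we are done by Lemma~\ref{lem:empty}. Otherwise it lies in the interior of one simplex, which a point of $\cR$ identifies. At least half of the $s$ functions then have a known constant sign on $\cR$. A round uses $O(1)$ recursive calls and $O(s+\ell)$ further time.

\begin{lemma}\label{lem:refine}
Given a $(j,F)$-block structure with $j\le h$, we can obtain a $(j+1,F)$-block structure, or make $\cR$ empty, in $O(\lambda(j+1)^3)$ rounds and total time
\[O\big(\lambda(j+1)^3\big)\cdot\big(T_{r-1}(j)+(j+1)M/2^j+\ell\big).\]
If $j=h$, the new structure has no unfinished nodes.
\end{lemma}

\begin{proof}
For $i=0,\ldots,j$ in turn, take the unfinished nodes of height $i$ whose children are all finished. Run their computations from Lemma~\ref{lem:record} symbolically, using rounds, until at most $M/2^{j+1}$ are still running. Abandon those, and mark the others finished. The structure remains a $(j,F)$-block structure throughout.

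The computations of one height make $O((j+1)(j+\lambda)M/2^j)$ steps in total, and each round answers more than $M/2^{j+2}$ comparisons. So each height needs $O(\lambda(j+1)^2)$ rounds, which gives the stated bounds.

At the end, every unfinished node of height at most $j$ has an abandoned node in its subtree. At most $(j+1)M/2^{j+1}$ nodes were abandoned, and nodes of equal height have disjoint subtrees. Each height above $j$ has at most $M/2^{j+1}$ nodes anyway. Thus we have a $(j+1,F)$-block structure. For $j=h$ nothing is abandoned, since $M/2^{h+1}<1$.
\end{proof}

\begin{lemma}\label{lem:finish}
If all nodes are finished and $\cR\ne\emptyset$, then in $O(\ell^{r+1})$ time we can find a certificate that is nonpositive on $\cR$.
\end{lemma}

\begin{proof}
If the root stores a function $c$, take it. Otherwise $f>0$ on $\cR$, and the root stores an affine map $\gamma(t)$. Applying~\eqref{eq:grad} to two nearby points of $\cR$, in both orders, shows that the derivative of $f$ along $F$ is given by $\gamma(t)$. So on the closure of $\cR$, the function $f$ is a quadratic, which we know up to an additive constant.

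We find a maximizer $p$ of this quadratic over the closure by brute force. For each flat cut out of $F$ by at most $r$ of the equations $c=0$, compute the stationary point on that flat if it is unique. Keep the best feasible one. This works because a maximizer lying in a face of least dimension is the unique stationary point on the affine hull of that face: otherwise the quadratic would be constant along a line leading to a smaller face.

We have $f(p)>0$, and~\eqref{eq:grad} holds at $p$ with $\gamma=\gamma(p)$ by continuity. Hence $\langle\gamma(p),\cdot-p\rangle$ is a certificate with witness $p$. It is nonpositive on $\cR$ by the optimality of $p$.
\end{proof}

\paragraph{Putting It All Together.}
It remains to solve the recurrence.

\begin{theorem}\label{thm:upper}
For every constant $k\ge2$, Problem~\ref{prob:plane} can be solved deterministically in $O(m\log^{2k-1}(2+n/m))$ time, where the largest polygon has $n$ vertices and the others have $m$ in total. In particular, the time is $O(n+m)$.
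\end{theorem}

\begin{proof}
To solve \textsc{Exclude}, apply Lemma~\ref{lem:refine} with parameters $j,j+1,\ldots,h$, and then add the certificate of Lemma~\ref{lem:finish}. As soon as $\cR$ is empty, return by Lemma~\ref{lem:empty}. Each of the $O(1)$ nested calls adds $O(\lambda(h+1)^4)$ certificates, so $\ell=O(\lambda(h+1)^4)$. For $r\ge1$,
\[T_r(j)\le O(\ell^{r+1})+\sum_{i=j}^hO\big(\lambda(i+1)^3\big)\big(T_{r-1}(i)+(i+1)M/2^i+\ell\big).\]
For every constant $a$ we have $\sum_{i\ge j}(i+1)^a/2^i=O((j+1)^a/2^j)$. In particular, $(h+1)^a=O((j+1)^aM/2^j)$ for $j\le h$. Starting from Lemma~\ref{lem:point}, induction on $r$ now gives
\[T_r(j)=O\big(\lambda^{r+1}(j+1)^{4(r+1)}M/2^j\big).\]
The total time is $O(m\lambda)+T_d(0)=O(m\lambda^{2k-1})$.
\end{proof}

\section{Hard Instances in Three Dimensions}\label{sec:instances}

We turn to Problem~\ref{prob:space}, and use fresh notation. Let $n\ge m$ with $m$ large. We construct $P$ with $n+6$ facets and $Q$ with at most $m$ facets. Let $L$ be the largest integer with $(4L^2)^L+7\le m$, and put $B:=4L^2$. Then $\log L=\Theta(\log\log m)$. We write $[B]=\{1,\ldots,B\}$.

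\paragraph{Separated Scales.}
The construction has positive parameters $\eps=(\eps_1,\ldots,\eps_{L+1})$. A statement holds \emph{eventually} if it holds for all sufficiently small $\eps_1$, all $\eps_2$ sufficiently small in terms of $\eps_1$, and so on. Finitely many such statements eventually hold together. Of two distinct monomials in $\eps$, the one with the smaller exponent in the last variable where they differ \emph{dominates}: eventually it exceeds any fixed multiple of the other. So every rational function of $\eps$ has an eventual sign, which is zero only for the zero function.

For a string $v\in[B]^j$ with $j\le L$, let
\[s_v:=1+\sum_{a=1}^jv_a\eps_a,\qquad b_v:=1+\sum_{a=1}^jv_a\eps_a^3.\]

\paragraph{The Polyhedra.}
We use coordinates $(X,Y,Z)$. Let $D:=[0,100]^2$ and $y_i:=i/(2n)$. The shape of $P$ is controlled by a vector $x\in\Delta:=(0,\frac1{400n})^n$. Define
\[\omega(Y,Z):=1-\frac1{2n}\sum_{i=1}^n\max\{0,\ y_i+x_iZ-Y\}.\]
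Within $D$, the $n$ crease lines $Y=y_i+x_iZ$ are disjoint and satisfy $0<Y\le3/4$. So on $D$ the function $\omega$ is concave, takes values in $[5/8,1]$, and equals $1$ for $Y\ge1$. Let $P$ be the thin plate
\[P:=\{(X,Y,Z):(Y,Z)\in D,\ 0\le X\le\eps_{L+1}\,\omega(Y,Z)\}.\]
The shape of $Q$ is controlled by a number $W\in(2,4)$. Let $Q$ consist of the points of $[0.9,1.1]\times D$ with
\begin{align}
Z+b_\sigma Y&\ge2s_\sigma X-s_\sigma^2\quad\text{for all }\sigma\in[B]^L,\label{eq:near}\\
(100-Y)+(100-Z)&\ge W-X.\label{eq:far}
\end{align}
As the plate moves in the $X$-direction, it loses more at the corner $(0,0)$ of $D$ and less at the opposite corner. The number $W$ decides where the two effects balance.

\begin{lemma}\label{lem:input}
Eventually, the face lattices of $P$ and $Q$ are independent of $x$, $W$, and $\eps$. The input numbers are fixed polynomials in $(x,W)$ with coefficients in $\R(\eps)$. For fixed $\eps$, they can all be computed from $x$, $W$, and constants with $O(n)$ additions and multiplications.
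\end{lemma}

\begin{proof}
The vertices of $P$ lie over the corners of $D$ and the endpoints of the creases. Their coordinates, and the facet equations, follow from the suffix sums of the $x_i$ and the $y_i$. In $Q$, constraint~\eqref{eq:far} removes a wedge along one edge of the box. The constraints~\eqref{eq:near} remove only points with $Y+Z<X^2\le1.21$, far from that wedge. So $W$ occurs only in one facet equation and four vertices, and it occurs affinely. The rest of the face lattice is determined by the signs of finitely many polynomials in $\eps$.
\end{proof}

\paragraph{Locating the Optimum.}
For a string $v$, define
\begin{equation}\label{eq:G}
G_v(x):=s_v+2s_v\left(\frac{s_v^2}{b_v}-\frac1{4n}\sum_{i=1}^n\frac{(y_i+s_v^2x_i)^2}{1+b_vx_i}\right).
\end{equation}

\begin{lemma}\label{lem:optimum}
Fix $x\in\Delta$ and $\sigma\in[B]^L$, and set $W=G_\sigma(x)$. Eventually $W\in(2,4)$, and the first coordinate of every optimal translation is closer to $s_\sigma$ than to $s_\tau$ for any other $\tau\in[B]^L$.
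\end{lemma}

\begin{proof}
Write $s=s_\sigma$ and $b=b_\sigma$; both are eventually as close to $1$ as we like. At $X=s$, the lower bound on $Z$ that $\sigma$ imposes in~\eqref{eq:near} exceeds the one that $\tau$ imposes by
\[(s-s_\tau)^2-(b-b_\tau)Y.\]
If the strings first differ at position $a$, the first term is at least $\eps_a^2/2$ and the second is $O(B\eps_a^3)$. So the difference is positive for all $Y\in[0,100]$. For $X$ near $s$, the cross-section $Q_X$ is therefore $D$ with two corner triangles removed. One is $\{Z+bY<2sX-s^2\}$, and the other has legs of length $W-X$.

For $u\in\R^2$, let $\Phi(X,u)$ be the integral of $\omega$ over $D\cap(Q_X-u)$. We claim that $(s,0)$ is a strict local maximum of $\Phi$. For $z$ near $1$, direct integration gives
\[J(z):=\int_0^{z/b}\omega(Y,z-bY)\,dY=\frac zb-\frac1{4n}\sum_{i=1}^n\frac{(y_i+zx_i)^2}{1+bx_i},\]
and $J'(z)>0$. Thus $W=s+2sJ(s^2)$, which lies in $(2,4)$ because $5/8\le\omega\le1$. Near $X=s$,
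\[\frac{\partial\Phi}{\partial X}(X,0)=-2s\,J(2sX-s^2)+(W-X).\]
This is strictly decreasing and vanishes at $X=s$, so $\Phi(\cdot,0)$ has a strict local maximum there.

Next let $\delta=\|u\|_\infty$ be small. Shifting by $u$ pushes a strip of width $\delta$ out through one side of $D$. A part of it of length $90$ was in $Q_X$, so the integral loses at least $50\delta$. Points can enter $Q_X$ only across the hypotenuses of the two triangles, and these points have area at most $3\delta+8\delta$. Hence $\Phi(X,u)\le\Phi(X,0)-39\delta$, and the claim follows.

Take a small ball centered at $(s,0)$, of radius less than half of every $|s-s_\tau|$, such that $\Phi$ is smaller on its boundary than at its center. For $t=(X,u)$,
\[\frac{\operatorname{Vol}((P+t)\cap Q)}{\eps_{L+1}}=\int_D\int_0^{\omega(p)}\mathbf 1\big[p+u\in Q_{X+\eps_{L+1}\xi}\big]\,d\xi\,dp.\]
As $\eps_{L+1}\to0$, this tends uniformly on the ball to the continuous function $\Phi$. So eventually the volume is also smaller on the boundary than at the center. By the Brunn--Minkowski inequality~\cite{Sch}, the cube root of the volume is concave where it is positive. All global maximizers therefore lie inside the ball.
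\end{proof}

\section{The Lower Bound}

By Lemma~\ref{lem:optimum}, an algorithm for Problem~\ref{prob:space} recovers $\sigma$ from $x$ and $W=G_\sigma(x)$. We show that this is expensive.

\paragraph{Polynomials Vanishing on a Grid.}
Ben-Or~\cite{BO} proved that an algebraic computation tree, with arbitrary real constants, needs depth $\Omega(\log C)-O(n)$ to decide membership in a subset of $\R^n$ with $C$ connected components. The following consequence applies to limits of polynomials; see~\cite{GK} for related bounds.

\begin{lemma}\label{lem:grid}
Let $\beta_1,\ldots,\beta_L$ be distinct reals, and let $q\in\R[x_1,\ldots,x_n]$ be nonzero and vanish on all $nL$ hyperplanes $x_i=\beta_a$. Suppose $q$ is a limit, uniformly on bounded sets, of polynomials that can each be computed with $S$ arithmetic operations and arbitrary constants. Then $S\ge\Omega(n\log L)-O(n)$.
\end{lemma}

\begin{proof}
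In each of the $(L+1)^n$ open cells of the grid, choose a point where $q\ne0$. Choose $\eta>0$ with $|q|\ge2\eta$ at these points, and a ball containing them. Let $\tilde q$ be one of the approximating polynomials with $|\tilde q-q|<\eta$ on the ball. The set of points of the ball with $\tilde q^2\ge\eta^2$ contains the chosen points and misses the hyperplanes. So it has at least $(L+1)^n$ components, and membership in it can be decided in $S+O(n)$ steps.
\end{proof}

\paragraph{Tests That Split a Cluster.}
Let $p\in\R[x,W,\eps]$ be nonzero. View $p$ as a polynomial in $\eps_{j+1},\ldots,\eps_{L+1}$, and let $p^{(j)}\in\R[x,W,\eps_1,\ldots,\eps_j]$ be the nonzero coefficient of its dominant monomial. If we fix $\eps_1,\ldots,\eps_j$ and divide $p$ by that monomial, then its coefficients as a polynomial in $(x,W)$ are eventually arbitrarily close to those of $p^{(j)}$. For $v\in[B]^j$, we say that $p$ \emph{detects} $v$ if
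\[p^{(j)}(x,G_v(x),\eps_1,\ldots,\eps_j)=0\quad\text{as a rational function of $x$ and $\eps$.}\]

\begin{lemma}\label{lem:detect}
For every finite set of nonzero polynomials in $\R[x,W,\eps]$, there is an $x^\circ\in\Delta$ with the following property. Let $p$ be in the set, and let $\sigma,\tau\in[B]^L$ both extend a string $v$. If $p(x^\circ,G_\sigma(x^\circ),\eps)$ and $p(x^\circ,G_\tau(x^\circ),\eps)$ have different eventual signs, then $p$ detects $v$.
\end{lemma}

\begin{proof}
Choose $x^\circ$ so that each of the finitely many nonzero rational functions $p^{(j)}(x,G_v(x),\eps_1,\ldots,\eps_j)$ remains a nonzero function of $\eps$ at $x=x^\circ$. This excludes only a proper algebraic subset of $\Delta$.

Suppose $p$ does not detect $v\in[B]^j$. Then the corresponding function has a nonzero eventual sign. Once $\eps_1,\ldots,\eps_j$ are fixed, $G_\sigma(x^\circ)$ is eventually arbitrarily close to $G_v(x^\circ)$ for every extension $\sigma$ of $v$. So $p(x^\circ,G_\sigma(x^\circ),\eps)$ has that same eventual sign for all such $\sigma$.
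\end{proof}

Detection is an algebraic identity, so it also holds outside $\Delta$, where the poles of $G_v$ lie. We now exploit this.

\begin{lemma}\label{lem:many}
Let $p_1,\ldots,p_L$ detect distinct strings $v^1,\ldots,v^L$, respectively, all of the same length $j$. Suppose that eventually the polynomials $p_a(\cdot,\cdot,\eps)$ can be computed together from $x$, $W$, and constants with $S$ additions and multiplications. Then $S\ge\Omega(n\log L)-O(n)$.
\end{lemma}

\begin{proof}
Fix sufficiently separated $\eps_1,\ldots,\eps_j$. Then each $p_a^{(j)}$ is a nonzero polynomial in $(x,W)$, the numbers $\beta_a:=-1/b_{v^a}$ are distinct, and $s_{v^a}^2/b_{v^a}>1/2$. Write $p_a^{(j)}=\sum_{g=0}^{d_a}q_{a,g}(x)W^g$ with $q_{a,d_a}\ne0$. Since $p_a$ detects $v^a$,
\begin{equation}\label{eq:lead}
q_{a,d_a}(x)=-\sum_{g<d_a}q_{a,g}(x)\,G_{v^a}(x)^{g-d_a}.
\end{equation}
Let $x_i\to\beta_a$, keeping the other coordinates fixed and different from $\beta_a$. In~\eqref{eq:G}, the $i$th denominator tends to $0$. The $i$th numerator tends to $(y_i-s_{v^a}^2/b_{v^a})^2$, which is positive because $y_i\le1/2$. So $|G_{v^a}(x)|\to\infty$, and the right side of~\eqref{eq:lead} tends to $0$. By continuity, $q_{a,d_a}$ vanishes on the whole hyperplane $x_i=\beta_a$.

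The nonzero polynomial $q:=\prod_aq_{a,d_a}$ therefore vanishes on all $nL$ hyperplanes. Moreover,
\[q(x)=\lim_{W\to\infty}W^{-\sum_ad_a}\prod_ap_a^{(j)}(x,W).\]
For each fixed $W$, the expression on the right is in turn a limit of constant multiples of $\prod_ap_a(x,W,\eps)$, taken over sufficiently separated values of the remaining parameters. Each of these costs $S+O(L)$ operations, and both limits are uniform on bounded sets. As $L\le n$, Lemma~\ref{lem:grid} gives the bound.
\end{proof}

\paragraph{Completing the Proof.}
It remains to find $L$ such tests that share most of their computation.

\begin{theorem}\label{thm:lower}
Let $n\ge m$, with $m$ larger than an absolute constant. Suppose a real RAM algorithm with operations $+,-,\times,\div$ and comparisons solves Problem~\ref{prob:space} with probability at least $2/3$ and in expected time at most $T$, on every pair of convex polyhedra with at most $n+6$ and $m$ facets. Then $T=\Omega(n\log\log m)$. In particular, inputs of total size $N$ require $\Omega(N\log\log N)$ time.
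\end{theorem}

\begin{proof}
Give the algorithm the face lattices of Lemma~\ref{lem:input}, and stop it after $6T$ steps. Then use binary search to find the $s_\sigma$ nearest to the first coordinate of its output, and report $\sigma$. By Markov's inequality and Lemma~\ref{lem:optimum}, the report for $W=G_\sigma(x)$ is eventually correct with probability at least $1/2$. Fixing the random choices turns this procedure into a distribution over finitely many finite computation trees, each of depth at most $T'=O(T+\log m)$.

Represent each real value in these trees by a numerator and a denominator. This removes divisions, at the cost of $O(1)$ additions and multiplications per step. A comparison then tests the sign of a product of a numerator and a denominator. After multiplying by the square of a nonzero polynomial in $\eps$, this is a polynomial in $\R[x,W,\eps]$. Choose $x^\circ$ by Lemma~\ref{lem:detect} for all the nonzero polynomials that arise.

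In each tree, the input $(x^\circ,G_\sigma(x^\circ))$ eventually follows a fixed path, which we call the path of $\sigma$. By averaging, there is one tree in which at least half of the strings $\sigma\in[B]^L$ are reported correctly. Fix that tree, and call these strings \emph{good}.

Call a shorter string good if at least $L$ of its $B$ one-letter extensions are good. If a string of length $L-a$ is not good, then at most a fraction $aL/B$ of its extensions of length $L$ are good. This follows by induction on $a$: its good children contribute less than $L/B$, and the others at most $(a-1)L/B$. Since $L^2/B=1/4$, the empty string is good. We can therefore select a complete $L$-ary tree of good strings, of depth $L$.

For a selected string $v$ of length less than $L$, let $\pi_v$ be the common initial part of the paths of all its selected extensions of length $L$. These paths give different reports, so $\pi_v$ ends at a comparison where two of them separate. The polynomial tested there is nonzero, and by Lemma~\ref{lem:detect} it detects $v$. If $v$ is a child of $u$, then $\pi_u$ is a prefix of $\pi_v$.

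Start at the empty string, and move $L-1$ times to the child $v$ with the longest $\pi_v$. The increases in length sum to at most $T'$. So we pass through a string $u$ all of whose $L$ children $v$ satisfy
\[|\pi_v|-|\pi_u|\le\frac{T'}{L-1}.\]
The union of these $L$ paths has at most $T'+LT'/(L-1)\le3T'$ nodes. Compute the input numbers by Lemma~\ref{lem:input}, and then perform all the arithmetic in this union, ignoring the comparisons. With $O(T'+n)$ additions and multiplications, we obtain polynomials that detect all $L$ children of $u$. Lemma~\ref{lem:many} now gives
\[T'\ge\Omega(n\log L)-O(n).\]
Since $T'=O(T+\log m)$ and $\log L=\Theta(\log\log m)$, we conclude that $T=\Omega(n\log\log m)$.
\end{proof}

The same bound holds in every constant dimension above three. Multiplying $P$ and $Q$ by a unit cube increases their size by a constant factor, and only pads the optimal translations with zeros.

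\small
\begin{thebibliography}{99}
\bibitem{ACR} H.-K. Ahn, S.-W. Cheng, and I. Reinbacher. Maximum overlap of convex polytopes under translation. \emph{Comput. Geom.}, 46:552--565, 2013.
\bibitem{BO} M. Ben-Or. Lower bounds for algebraic computation trees. In \emph{Proc. 15th STOC}, pages 80--86, 1983.
\bibitem{BCDKT} M. de Berg, O. Cheong, O. Devillers, M. van Kreveld, and M. Teillaud. Computing the maximum overlap of two convex polygons under translations. \emph{Theory Comput. Syst.}, 31:613--628, 1998.
\bibitem{CH} T. M. Chan and I. M. Hair. A linear time algorithm for the maximum overlap of two convex polygons under translation. In \emph{Proc. 41st SoCG}, pages 31:1--31:16, 2025. arXiv:2504.18352.
\bibitem{Cha} B. Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.}, 9:145--158, 1993.
\bibitem{CM} E. Cohen and N. Megiddo. Maximizing concave functions in fixed dimension. In \emph{Complexity in Numerical Optimization}. World Scientific, 1993.
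\bibitem{FB} D. Fern\'andez-Baca. Multi-parameter minimum spanning trees. In \emph{Proc. LATIN}, 2000.
\bibitem{FZ} G. N. Frederickson and S. Zhou. Optimal parametric search for path and tree partitioning. arXiv:1711.00599, 2017.
\bibitem{GK} D. Grigoriev and M. Karpinski. Randomized $\Omega(n^2)$ lower bound for knapsack. In \emph{Proc. 29th STOC}, 1997.
\bibitem{GKMS} D. Grigoriev, M. Karpinski, F. Meyer auf der Heide, and R. Smolensky. A lower bound for randomized algebraic decision trees. \emph{Comput. Complexity}, 6:357--375, 1997.
\bibitem{KZ} H. J. Kweon and H. Zhu. Maximum overlap area of several convex polygons under translations. arXiv:2307.00409, 2023.
\bibitem{Meg} N. Megiddo. Linear programming in linear time when the dimension is fixed. \emph{J. ACM}, 31:114--127, 1984.
\bibitem{OvL} M. H. Overmars and J. van Leeuwen. Maintenance of configurations in the plane. \emph{J. Comput. Syst. Sci.}, 23:166--204, 1981.
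\bibitem{Sch} R. Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Cambridge University Press, second edition, 2014.
\bibitem{ZK} H. Zhu and H. J. Kweon. Maximum overlap area of a convex polyhedron and a convex polygon under translation. In \emph{Proc. 39th SoCG}, pages 61:1--61:16, 2023.
\end{thebibliography}

\end{document}
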